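\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}
\title{Almost Minimum Spanning Trees with Optimal Scaling Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to absolute constants, how well a spanning tree of nearly minimum weight can preserve distances. For every $\rho\in[1/n,1]$, every weighted graph on $n$ vertices has a spanning tree of weight at most $1+\rho$ times the minimum in which, for all $\epsilon$ at once, all but an $\epsilon$-fraction of the pairs have distortion $O(\min\{n,1/(\rho\sqrt\epsilon)\})$. A lower bound matches this jointly in $n$, $\rho$ and $\epsilon\le1/2$. The previous bound, due to Bartal, Filtser and Neiman, was $\tilde O(1/\sqrt\epsilon)/\rho$.

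We also obtain the optimal forms of their two companion results. Within the same weight, prioritized distortion $O(\log(1+\min\{j,\rho n\})/\rho)$ is attained by a spanner with $(1+\rho)n$ edges, and in expectation by a random spanning tree. The spanner answers a question from their paper.
\end{abstract}

\section{Introduction}

A minimum spanning tree (MST) is the cheapest way to connect a graph, but it may stretch most distances by a factor of $\Omega(n)$. Bartal, Filtser and Neiman \cite{BFN} showed that a little extra weight repairs this. They found a spanning tree of \emph{lightness} $1+\rho$, that is, of weight at most $1+\rho$ times that of the MST, with \emph{scaling distortion} $\tilde O(1/\sqrt\epsilon)/\rho$: for every $\epsilon$, at most an $\epsilon$-fraction of the pairs are stretched by more than this. The resulting average distortion, $O(1/\rho)$, is optimal. The scaling bound itself exceeds the $O(1/\sqrt\epsilon)$ available without a weight constraint \cite{ABN} by a factor of $\tilde O(\log(1/\epsilon))/\rho$. We determine how much of this loss is necessary.

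\subsection{Light Spanning Tree of Optimal Scaling Distortion}

Our main result (Theorem~\ref{thm:tree}) is a spanning tree of lightness $1+\rho$ and scaling distortion
\[
O\Big(\min\Big\{n,\ \frac1{\rho\sqrt\epsilon}\Big\}\Big).
\]
For each $n$ and $\rho$, a single graph shows that this is tight for all $\epsilon\le 1/2$ (Lemma~\ref{lem:ring}). Every moment of the distortion is thereby settled. For example, the $\ell_2$-distortion drops from $\tilde O(\log^{1.5}n)/\rho$ to $\Theta(\sqrt{\log(1+\rho n)}/\rho)$, and the worst-case distortion of the same tree drops from $\tilde O(n)/\rho$ to $O(n)$.

\subsection{Light Spanners and Random Trees}

Given a ranking of the vertices, \emph{prioritized distortion} bounds the distortion of all pairs containing the $j$-th vertex in terms of $j$. The spanner of \cite{BFN} has lightness $1+\rho$, prioritized distortion $\tilde O(\log j)/\rho$ and $O(n\log\log n)$ edges. That paper leaves open whether a light spanner of linear size can have prioritized distortion $O(\log j)$. Theorem~\ref{thm:spanner} gives one with only $(1+\rho)n$ edges.

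For distributions over spanning trees of lightness $1+\rho$, Theorem~\ref{thm:random} improves the scaling distortion from $\tilde O(\log^3(1/\epsilon))/\rho$ \cite{BFN} to $O(\log(2/\epsilon)/\rho)$. Even without a weight constraint, the best earlier scaling bound we know of is $\tilde O(\log^2(1/\epsilon))$ \cite{ABN}. Both theorems are tight (Section~\ref{sec:lower}).

\paragraph{Outline and Techniques.}
As in \cite{BFN}, we apply the tree construction of \cite{ABN} to a light spanner. The difficulty is to keep the two distortions from multiplying. Our spanner stretches a pair by a factor $t$ only if the balls around the pair grow by a factor $2^{\Omega(t)}$. If the tree stretches such a pair further, it must also stretch many pairs in the larger ball, and it can do so only rarely. This gives the optimal bound for constant lightness. To reach lightness $1+\rho$ we contract parts of the MST, leaving at most $\rho n$ vertices.

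For random trees we pass to the dual problem, in which pairs carry demands. Tree metrics are combinations of cuts, so cut sparsifiers can move any demand onto a light subgraph at constant loss.

\subsection{Related Work}

Scaling distortion originates in \cite{KSW}, and prioritized distortion in \cite{EFN}. Lemma~\ref{lem:contract} refines the reduction of \cite{BFN}, from which we take the idea of inflating the non-MST edges. Lemma~\ref{lem:hubs} is a version of the potential method for light spanners \cite{CW,BLW,LS}, and is closest to the reduction from lightness to sparsity of Le and Solomon \cite{LS}.

Random spanning trees were introduced in \cite{AKPW}. Building on the petal decomposition of \cite{AN}, Hajiaghayi \cite{Haj} recently obtained the optimal expected distortion $O(\log n)$, without a lightness guarantee. Section~\ref{sec:petal} adapts his construction and analysis to priorities.

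\section{Preliminaries}

Throughout, $G=(V,E,w)$ is a connected undirected graph with positive weights and $n$ vertices. We write $M$ for an MST, $W=w(M)$, and $B(v,r)$ for the closed ball in the shortest path metric $d_G$. A \emph{spanner} is a connected spanning subgraph $H$. Its lightness is $w(H)/W$, and the distortion of a pair $u\ne v$ is $d_H(u,v)/d_G(u,v)$. For a random spanner we use $\E\,d_H$ in place of $d_H$. The MST has distortion less than $n$, so nothing is lost by assuming $\rho\in[1/n,1]$, as we do throughout.

A \emph{measure} is a positive function $\mu$ on $V$, extended additively to sets. The product measure on ordered pairs is denoted $\mu^2$. We write $\log$ for $\log_2$.

\paragraph{Notions of Distortion.}
A spanner has \emph{scaling distortion} $\gamma$ if, for each $\epsilon\in(0,1)$, at most $\epsilon\binom n2$ pairs have distortion above $\gamma(\epsilon)$. Its \emph{$\ell_q$-distortion} is the $L_q$ norm of the distortion of a uniformly random pair. For a non-decreasing $\alpha$, it has \emph{prioritized distortion} $\alpha$ with respect to a ranking $v_1,\dots,v_n$ if each pair containing $v_j$ has distortion at most $\alpha(j)$. By \cite[Theorem 2]{BFN}, every metric has a ranking for which prioritized distortion $\alpha$ implies scaling distortion $O(\alpha(8/\epsilon))$.

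\paragraph{Tools.} We use four published results.
\begin{enumerate}
\item[(T1)] Every graph has a spanning tree of scaling distortion $O(1/\sqrt\epsilon)$ \cite{ABN}.
\item[(T2)] Every graph has a spanner with $O(n)$ edges, lightness $O(1)$ and distortion $O(\log n)$ \cite{CW}.
\item[(T3)] For any $p$ pairs, some subgraph with $O(n+p\sqrt n)$ edges preserves their distances \cite{CE}.
\item[(T4)] Every weighted graph on $N$ vertices has a reweighted subgraph with $O(N)$ edges in which each cut has between one and two times its original weight \cite{BSS}.
\end{enumerate}

\section{Two General Reductions}

\subsection{From Constant Lightness to Lightness $1+\rho$}

\begin{lemma}\label{lem:contract}
For every integer $1\le k\le n$ there are a weighted graph $G^*$ on a set $Z$ of at most $2n/k$ vertices, and a surjection $c:V\to Z$, such that $d_{G^*}(c(u),c(v))\le3k\,d_G(u,v)$ for all $u,v$. Moreover, every spanner $H^*$ of $G^*$ of lightness $\ell$ lifts to a spanner $H$ of $G$ with $n-|Z|+|E(H^*)|$ edges, lightness at most $1+\ell/k$, and
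\[
d_H(u,v)\le d_{H^*}(c(u),c(v))+2k\,d_G(u,v)\qquad\text{for all }u,v .
\]
In particular, trees lift to trees.
\end{lemma}

\begin{proof}
Root $M$ and scan it bottom-up. Whenever a vertex and its remaining descendants number at least $k$, mark the vertex and remove them all. Between $1$ and $n/k$ vertices are marked, and deleting the marked vertices from $M$ leaves components of fewer than $k$ vertices. Let $M'$ be the smallest subtree containing the marked vertices. Let $Z$ consist of these vertices and those of degree at least $3$ in $M'$, so that $|Z|\le2n/k$.

The set $Z$ divides $M'$ into $|Z|-1$ paths, each of at most $k$ edges. Delete from $M$ a heaviest edge $e_P$ of each such path $P$. Every tree of the resulting forest $F$ contains exactly one vertex of $Z$, which we take as its root, and has depth less than $k$. Let $c(u)$ be the root of the tree of $u$.

For $f\in F$ let $V_f$ be the set of vertices below $f$. The only edges of $M$ leaving $V_f$ are $f$ and, if $f$ lies on a path $P$, the edge $e_P$. As $M$ contains a lightest edge of every cut, all edges of $G$ leaving $V_f$ weigh at least $w(f)$. So $w(f)\le d_G(u,v)$ whenever $V_f$ separates $u$ from $v$. This gives
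\begin{equation}\label{eq:F}
d_F(u,c(u))\le k\,d_G(u,v)\ \text{ if }c(u)\ne c(v),\qquad
d_F(u,v)\le2k\,d_G(u,v)\ \text{ if }c(u)=c(v).
\end{equation}

For each edge $e=uv$ with $c(u)\ne c(v)$, give $G^*$ an edge $e^*=c(u)c(v)$. Its weight is $w(P)$ if $e=e_P$, and $3k\,w(e)$ if $e\notin M$. Keep only the lightest of parallel edges. The weight of $e^*$ is at most $3k\,w(e)$, which bounds $d_{G^*}$ as claimed. By \eqref{eq:F}, it is at least the length of the path from $c(u)$ to $c(v)$ in $F+e$.

Let $H=F\cup\{e:e^*\in H^*\}$. The bound on $d_H$ now follows from \eqref{eq:F}. The edges $e_P^*$ show that the MST of $G^*$ weighs at most $W$, so $w(H\setminus M)\le \ell W/(3k)$.
\end{proof}

\begin{remark}\label{rem:use}\rm
In our applications an absolute constant $\ell\ge1$ bounds both the lightness of $H^*$ and $|E(H^*)|/|Z|$, and we take $k=\lceil2\ell/\rho\rceil$. If $k>n$, the MST has distortion $O(1/\rho)$ and satisfies all our upper bounds. Otherwise $|Z|\le\rho n$, and $H$ has lightness at most $1+\rho$ and at most $(1+\rho)n$ edges. A pair with $c(u)=c(v)$ has distortion at most $2k$. Any other pair has at most $5k$ times the distortion of $c(u),c(v)$ in $H^*$.

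Given a ranking of $V$, we rank $Z$ by first appearance in $c(v_1),c(v_2),\dots$. Then $c(v_j)$ has rank at most $\min\{j,\rho n\}$.
\end{remark}

\subsection{From All Pairs to Few Hubs}

Let $r_0$ be half the smallest edge weight, and let $r_i=100^ir_0$.

\begin{lemma}\label{lem:hubs}
There are a spanner $H_0$ with $w(H_0)\le301W$ and sets of \emph{hubs} $S_1,S_2,\ldots\subseteq V$ with $\sum_ir_i|S_i|\le300W$, such that whenever $d_G(u,v)\le r_i$,
\[
d_{H_0}(u,v)\le133r_i\qquad\text{or}\qquad \max\{d_{H_0}(u,S_i),d_{H_0}(v,S_i)\}\le33r_i .
\]
\end{lemma}

We need a variant of the classical bounds on spanning trees with many leaves \cite{KW}.

\begin{claim}\label{cl:leaves}
Let $Q_0$ be a spanning tree of a simple graph $Q$, and suppose that $s>0$ vertices are incident to edges outside $Q_0$. Then $Q$ has a spanning tree with at least $s/8+1$ leaves.
\end{claim}

\begin{proof}
If $Q_0$ does not qualify, then $Q$ has $s'>7s/8-1$ vertices of degree at least $3$. Take a maximal family of vertex-disjoint subgraphs $K_{1,3}$, say $m$ of them. Attach every other vertex that has a neighbor in the family to one such neighbor. By maximality, the resulting forest covers all $s'$ vertices. It has $m$ trees and $\lambda\ge\max\{3m,s'-4m\}$ leaves.

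A nontrivial tree has $2+\sum_v\max\{\deg v-2,0\}$ leaves. Hence a spanning tree extending the forest has at least $2+\lambda-2m\ge2+\max\{m,s'-6m\}\ge2+s'/7$ leaves, which suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
Let $M_i$ be the forest of MST edges of weight at most $r_i$. Vertices at distance at most $r_i$ lie in the same component of $M_i$. We maintain $H_0$, an auxiliary forest $F$ with edge lengths on a set $U\subseteq V$, and a map $a:V\to U$. Initially $H_0=M$, $U=V$, $F$ has no edges, and $a$ is the identity.

Round $i\ge1$ starts by adding to $F$ an edge $a(u)a(v)$ of length $3r_i$ for each $uv\in M_i\setminus M_{i-1}$. Over all rounds, these additions have length at most $300W$. At this point of the round the following invariants hold.
\begin{itemize}
\item The trees of $F$ span the intersections of $U$ with the components of $M_i$.
\item Each $v$ lies in the same component of $M_i$ as $a(v)$, and $d_{H_0}(v,a(v))\le r_i$.
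\item Each edge $xy$ of $F$ has length between $d_{H_0}(x,y)$ and $3r_i$.
\end{itemize}

We now treat each tree of $F$ separately. Root it and scan it bottom-up. Cut the parent edge of $x$ if its length, plus the largest distance from $x$ to a descendant still attached, is at least $32r_i$. Each resulting \emph{piece} has radius less than $32r_i$ about its top vertex. Each non-root piece, together with its parent edge, has length at least $32r_i$.

Let $Q_0$ be the tree obtained by contracting the pieces. Form $Q$ by adding a \emph{shortcut} between two distinct non-adjacent pieces whenever they contain $a(u)$ and $a(v)$ for some $u,v$ with $d_G(u,v)\le r_i$. Put in $S_i$ the top vertices of the $s$ pieces incident to shortcuts. If $d_G(u,v)\le r_i$ and the pieces of $a(u),a(v)$ are equal or adjacent in $Q_0$, then $d_{H_0}(u,v)\le(2+4\cdot32+3)r_i$. Otherwise $u$ and $v$ are both within $33r_i$ of $S_i$. This is the required alternative.

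If $s=0$, leave the tree unchanged. Otherwise $Q$ has at least three vertices, and we take the spanning tree $Q'$ of Claim~\ref{cl:leaves}. It contains fewer than $s$ shortcuts. Reconnect the pieces according to $Q'$. A shortcut witnessed by $u,v$ becomes an edge $a(u)a(v)$ of length $3r_i$, and we add a shortest $u$--$v$ path to $H_0$. Then delete every piece that is a leaf of $Q'$. If $a(v)$ is deleted, move it to the surviving endpoint of the edge that attached its piece. It moves by at most $67r_i$, so the invariants carry over to the next round.

At least $s/8$ non-root pieces disappear, along with their former parent edges. The length of $F$ thus falls by at least $32r_is/8-3r_is=r_is$, while $H_0$ gains at most $r_is$. Summing over all trees and rounds proves both weight bounds.
\end{proof}

\section{Light Spanner with Optimal Prioritized Distortion}

\begin{theorem}\label{thm:spanner}
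For every graph, ranking and $\rho\in[1/n,1]$, there is a spanner with lightness $1+\rho$, at most $(1+\rho)n$ edges, and prioritized distortion $O(\log(1+\min\{j,\rho n\})/\rho)$. For a suitable ranking, its scaling distortion is $O(\log(1+\min\{1/\epsilon,\rho n\})/\rho)$.
\end{theorem}

Both this theorem and our main result rest on the next lemma.

\begin{lemma}\label{lem:growth}
There is an absolute constant $C\ge 1$ such that every graph with a measure $\mu$ has a spanner $H$ of lightness $O(1)$ with the following property. For all $r>0$ and all $u,v$ with $d_G(u,v)\le r$, some integer $t\ge0$ satisfies
\[
d_H(u,v)\le C(t+1)r\qquad\text{and}\qquad\mu\big(B(u,C(t+1)r)\big)\ge2^t\mu(B(u,r)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
By Remark~\ref{rem:use} and \cite[Theorem 2]{BFN}, it suffices to obtain lightness $O(1)$, $O(n)$ edges and prioritized distortion $O(\log(j+1))$. As in \cite{CDG}, we control the size by treating polynomially few vertices separately.

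Let $K$ be the first $\lfloor n^{1/4}\rfloor$ vertices. Let $G_1$ be the union of $M$, a shortest path forest rooted at $K$, and the subgraph (T3) for all pairs in $K$. It has $O(n)$ edges. Routing $v$ through its nearest vertex of $K$ shows that $d_{G_1}(u,v)\le3d_G(u,v)$ for $u\in K$ and $v\in V$.

Apply Lemma~\ref{lem:growth} to $G_1$ with $\mu(v_j)=j^{-2}$. For $u=v_j$ and $r=d_{G_1}(u,v)$, its second inequality forces $2^t\le2j^2$. This handles $v_j\in K$. Adding the spanner (T2) of $G$ handles the remaining vertices, for which $\log n\le4\log j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}

A single scale is handled by ball growing \cite{PS}, with extra edges among the heavy vertices.

\begin{claim}\label{cl:single}
An unweighted graph $\Gamma$ on $N$ vertices, with a measure $m$, has a subgraph $\Gamma'$ with at most $5N$ edges such that the following holds. For every edge $xy$ of $\Gamma$ there are an integer $t\ge0$ and a set $Y\ni x,y$, of diameter at most $2t+2$ in $\Gamma'$, with $m(Y)\ge2^t\min\{m(x),m(y)\}$.
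\end{claim}

\begin{proof}
Pick a vertex, and let $B_t$ be the ball of radius $t$ around it in the remaining graph. Take the least $t\ge0$ with $|B_{t+1}|\le4|B_t|$, so that $|B_t|\ge4^t$. Let $Y=B_{t+1}$, and call $x\in Y$ heavy if $m(x)>2^{-t}m(Y)$. There are fewer than $2^t$ heavy vertices. Add to $\Gamma'$ a breadth-first tree of $Y$ and all edges between heavy vertices, at most $5|B_t|$ edges in all. Delete $B_t$ and repeat.

When an edge $xy$ first loses an endpoint, both endpoints lie in $Y$. If one of them is not heavy, $Y$ and $t$ are as required. Otherwise $xy\in\Gamma'$, and we use the set $\{x,y\}$ with $t=0$.
\end{proof}

Start with $H=H_0$ from Lemma~\ref{lem:hubs}, and do the following for each $i$. For $x\in S_i$ let $B_x=B(x,35r_i)$ and $m(x)=\mu(B_x)$. As in the density nets of \cite{CDG}, scan $S_i$ by decreasing $m$, and keep $x$ if $B_x$ is disjoint from the balls of the hubs kept so far. Every $x\in S_i$ then has a kept hub $p(x)$ with $d_G(x,p(x))\le70r_i$ and $m(p(x))\ge m(x)$. Let $\Gamma$ join kept hubs at distance at most $207r_i$. Add to $H$ a shortest path for each pair $x,p(x)$ and for each edge of the graph $\Gamma'$ of Claim~\ref{cl:single}. The total weight added is $\sum_iO(r_i|S_i|)=O(W)$.

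Now let $d_G(u,v)\le r$. We may assume $u\ne v$, so $r_{i-1}<r\le r_i$ for some $i\ge1$. If $d_{H_0}(u,v)\le133r_i$, take $t=0$. Otherwise let $x,y\in S_i$ be within $H_0$-distance $33r_i$ of $u,v$ respectively. Both $B_x$ and $B_y$ contain $B(u,r)$, so $m(p(x))$ and $m(p(y))$ are at least $\mu(B(u,r))$.

The hubs $p(x),p(y)$ are equal or adjacent in $\Gamma$. In either case, for some $t\ge0$ they lie in a set $Y$ of kept hubs that has $H$-diameter at most $414(t+1)r_i$ and satisfies $m(Y)\ge2^t\mu(B(u,r))$. Since $d_H(u,p(x))$ and $d_H(v,p(y))$ are at most $103r_i$, we get $d_H(u,v)\le620(t+1)r_i$. The disjoint balls $B_z$, $z\in Y$, all lie in $B(u,620(t+1)r_i)$. The lemma follows with $C=62000$.\qed

\section{A Light Tree with Optimal Scaling Distortion}

\begin{theorem}\label{thm:tree}
For every $\rho\in[1/n,1]$, every graph on $n$ vertices has a spanning tree with lightness $1+\rho$ and scaling distortion $O(\min\{n,1/(\rho\sqrt\epsilon)\})$.
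\end{theorem}

Integrating over $\epsilon$ the $q$-th power of this bound, and of the matching bound in Lemma~\ref{lem:ring}, gives all moments.

\begin{corollary}
For fixed $q$, the best $\ell_q$-distortion that can be guaranteed for a spanning tree of lightness $1+\rho$ is $\Theta(1/\rho)$ if $1\le q<2$, is $\Theta(\sqrt{\log(1+\rho n)}/\rho)$ if $q=2$, and is $\Theta((\rho n)^{1-2/q}/\rho)$ if $2<q\le\infty$. One tree attains all these bounds.
\end{corollary}

We derive the theorem from a weighted statement for constant lightness.

\begin{lemma}\label{lem:weak}
Every graph with an integer-valued measure $\mu$ has a spanning tree $T$ of lightness $O(1)$ such that, for all $\tau>0$,
\begin{equation}\label{eq:weak}
\mu^2\{(u,v):d_T(u,v)>\tau\, d_G(u,v)\}=O(\mu(V)^2/\tau^2).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $k$ as in Remark~\ref{rem:use}, where we may assume $k\le n$. Apply Lemma~\ref{lem:weak} to $G^*$ with $\mu(z)=|c^{-1}(z)|+k$, and lift the tree. Since $\mu(Z)\le3n$, for each $\tau\ge1$ only $O(n^2/\tau^2)$ pairs of $V$ have distortion above $5k\tau$. Taking $\tau$ to be a large multiple of $1/\sqrt\epsilon$ gives the bound $O(1/(\rho\sqrt\epsilon))$.

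Every pair in $Z$ has measure at least $k^2$. So the set in \eqref{eq:weak} is empty when $\tau$ is a large multiple of $n/k$, which gives the bound $O(n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:weak}}

Let $H$ be the spanner of Lemma~\ref{lem:growth}. Attach $\mu(v)-1$ leaves to each vertex $v$ of $H$ by edges of weight $r_0$, apply (T1), and remove the leaves to obtain a spanning tree $T$ of $H$. Its lightness is $O(1)$. A pair $u\ne v$ accounts for $\mu(u)\mu(v)$ pairs of the enlarged graph, each with at least half its distortion. Hence \eqref{eq:weak} holds with $d_H$ in place of $d_G$. It remains to pass to $d_G$.

Call $R>0$ \emph{stable} for $u$ if $\mu(B(u,sR))\le s^3\mu(B(u,R))$ for all $s\ge1$. For such a radius, the integer $t$ in Lemma~\ref{lem:growth} satisfies $2^t\le C^3(t+1)^3$, and so is bounded. Thus, for an absolute constant $C'$,
\begin{equation}\label{eq:stable}
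d_H(u,z)\le C'R\qquad\text{whenever $R$ is stable for $u$ and }z\in B(u,R).
\end{equation}
Fix $\tau$. For $j\ge0$ let $\tau_j=\tau/(16C'2^j)$ and $b_j(x)=\mu\{z:d_T(x,z)>\tau_jd_H(x,z)\}$. By the choice of $T$,
\begin{equation}\label{eq:bj}
\sum_x\mu(x)b_j(x)=O(4^j\mu(V)^2/\tau^2).
\end{equation}

Consider a pair with $d_T(u,v)>\tau r$, where $r=d_G(u,v)$. Choose $R\ge2r$ maximizing $\mu(B(u,R))/R^3$. Then $R$ is stable for $u$. Let $A=B(u,R)$ and $j=\lfloor\log(R/(2r))\rfloor$. We have $\mu(A)\ge8^j\mu(B(u,2r))$, and by \eqref{eq:stable} the $H$-diameter of $A$ is at most $8C'2^jr$.

Every $z\in A$ is at $T$-distance more than $\tau r/2$ from $u$ or from $v$. So for one endpoint $x\in\{u,v\}$, vertices $z$ carrying at least half the measure of $A$ satisfy $d_T(x,z)>\tau r/2\ge\tau_jd_H(x,z)$. That is, $b_j(x)\ge\mu(A)/2$. As $B(x,r)\subseteq B(u,2r)$, the other endpoint $y$ satisfies
\[
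\mu\big(B(x,d_G(x,y))\big)\le2\cdot8^{-j}b_j(x).
\]
For fixed $x$ and $j$, the vertices $y$ obeying this inequality have total measure at most $2\cdot8^{-j}b_j(x)$, since they all lie in the ball defined by the farthest of them. By \eqref{eq:bj}, the left side of \eqref{eq:weak} is therefore at most
\[
4\sum_{j\ge0}8^{-j}\sum_x\mu(x)b_j(x)=\sum_{j\ge0}O(2^{-j}\mu(V)^2/\tau^2)=O(\mu(V)^2/\tau^2),
\]
which proves the lemma.\qed

\section{Random Light Trees}

\begin{theorem}\label{thm:random}
For every graph, ranking and $\rho\in[1/n,1]$, there is a distribution over spanning trees, each of lightness $1+\rho$, with prioritized distortion $O(\log(1+\min\{j,\rho n\})/\rho)$. For a suitable ranking, its scaling distortion is $O(\log(1+\min\{1/\epsilon,\rho n\})/\rho)$.
\end{theorem}

Write $\alpha(v_j)=\log(j+1)$. A \emph{demand} is a nonnegative function $D$ on pairs of distinct vertices. Put
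\[
T(D)=\sum_{\{u,v\}}D(uv)\,d_T(u,v),\qquad
\cost_G(D)=\sum_{\{u,v\}}D(uv)\min\{\alpha(u),\alpha(v)\}\,d_G(u,v).
\]

\begin{lemma}\label{lem:move}
For every demand $D$ there are a spanner $H$ of lightness $O(1)$ and a demand $D'$ such that $\cost_H(D')=O(\cost_G(D))$, and $T(D)\le T(D')$ for every spanning tree $T$.
\end{lemma}

\begin{lemma}\label{lem:petal}
For every graph $G$, ranking and demand $D$, some spanning tree has $T(D)=O(\cost_G(D))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Given $D$, apply Lemma~\ref{lem:petal} to the $H$ and $D'$ of Lemma~\ref{lem:move}. This yields a spanning tree of $G$ with $T(D)=O(\cost_G(D))$ and lightness at most an absolute constant $\ell$.

Consider the zero-sum game in which one player picks a spanning tree of lightness at most $\ell$, the other picks a pair, and the first pays $d_T(u,v)/(\min\{\alpha(u),\alpha(v)\}d_G(u,v))$. We have just answered every mixed strategy of the second player at cost $O(1)$. By the minimax theorem, some distribution over these trees has prioritized distortion $O(\log(j+1))$. Now use Remark~\ref{rem:use}, and apply \cite[Theorem 2]{BFN} to the metric $\E\,d_T$.
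\end{proof}

\subsection{Proof of Lemma~\ref{lem:move}}

Start with $H=H_0$ from Lemma~\ref{lem:hubs}. For each $i$ and $x\in S_i$, let $p_i(x)$ be the first vertex of $B(x,35r_i)$ in the ranking, and add to $H$ a shortest path from $x$ to $p_i(x)$.

Consider a pair of \emph{level} $i$, meaning that $r_{i-1}<d_G(u,v)\le r_i$. If $d_{H_0}(u,v)\le133r_i$, add $D(uv)$ to $D'(uv)$. Otherwise take hubs $x,y\in S_i$ within $H_0$-distance $33r_i$ of $u,v$ respectively, and let $u'=p_i(x)$ and $v'=p_i(y)$. The balls around $x$ and $y$ each contain both $u$ and $v$, so
\begin{equation}\label{eq:rank}
\alpha(u'),\alpha(v')\le\min\{\alpha(u),\alpha(v)\}.
\end{equation}
Add $D(uv)$ to $D'(uu')$, to $D'(vv')$, and to an auxiliary demand $D_i(u'v')$, ignoring pairs of equal vertices. Since $d_H(u,u')$ and $d_H(v,v')$ are at most $68r_i$, so far $\cost_H(D')=O(\cost_G(D))$.

View $D_i$ as a weighted graph on at most $|S_i|$ vertices. Its edges join vertices at distance at most $137r_i$ in $G$. Let $D_i'$ be its sparsifier (T4). Add $D_i'$ to $D'$, and add to $H$ a shortest path for each edge of $D_i'$. Then $w(H)\le w(H_0)+\sum_iO(r_i|S_i|)=O(W)$.

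A tree metric is a nonnegative combination of cuts, so $T(D_i)\le T(D_i')$. The triangle inequality now gives $T(D)\le T(D')$. Finally, (T4) for singleton cuts shows that weighted degrees at most double. Hence
\[
\cost_H(D_i')\le137r_i\sum_z\alpha(z)\deg_{D_i'}(z)\le274r_i\sum_z\alpha(z)\deg_{D_i}(z).
\]
By \eqref{eq:rank}, this is at most a constant times the contribution of level $i$ to $\cost_G(D)$.\qed

\subsection{Proof of Lemma~\ref{lem:petal}}\label{sec:petal}

Petals are due to \cite{AN}. The protected shortest path, the inherited threshold, and the entropy accounting through seeds and near and far captures are due to \cite{Haj}. The theorem stated there gives a uniform $O(\log n)$ bound for demands on edges. We need to charge an entire shortest path to one of its endpoints, so we give the argument in full.

\paragraph{The construction.}
Fix a measure $\mu$, to be chosen at the end. We identify vertex sets with induced subgraphs. An \emph{instance} $(X,P,\Lambda)$ consists of a connected set $X$, a shortest path $P$ of $X$ starting at a root $x$, and a threshold $\Lambda>0$.

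Let $t(v)=d_X(v,P)$, and let $h(v)$ be the distance from $x$ to $v$ in $X$ after halving the weights on $P$. Both functions are $1$-Lipschitz for $d_X$, and $t\le h$. Also $2h(v)\ge d_X(x,v)$, with equality on $P$. Ancestors and parents refer to a fixed shortest path tree for the halved weights that contains $P$. If $v'\in P$ is nearest to $v$, then $h(v)\le h(v')+t(v)$ and $2h(v')\le2h(z)+d_X(z,v)+t(v)$ for every $z$. Hence
\begin{equation}\label{eq:basic}
h(v)-h(z)\le\tfrac32t(v)+\tfrac12d_X(z,v)\qquad(v,z\in X).
\end{equation}

To process an instance, add $P$ to $T$, set $Y=X$, and repeat the following \emph{step} until only the vertices of $P$ remain in $Y$.
\begin{enumerate}
\item For $v\in Y\setminus P$, let $I(v)$ be the ball of radius $t(v)/1000$ around $v$ in $d_Y$, and let $\kappa(v)=\ln(\mu(X)/\mu(I(v)))$. Call $v$ \emph{eligible} if $\Lambda t(v)\ge1+\kappa(v)$. While no vertex is eligible, double $\Lambda$. Then let $p$ be an eligible vertex maximizing $h$.
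\item For $v\in Y$ let
\[
g(v)=\min_z\big\{\tfrac12(h(p)-h(z))+d_Y(z,v)+h(z)-h(v)\big\},
\]
where $z$ ranges over the ancestors of $p$, including $p$. Draw $r\in[t(p)/80,t(p)/40]$ with density proportional to $e^{-80\Lambda r}$. The \emph{petal} is $X'=\{v\in Y:g(v)\le r\}$.
\item Let $a$ be the ancestor of $p$ in $X'$ closest to the root, $b$ its parent, and $P'$ the path of ancestors from $a$ to $p$. Add $ab$ to $T$, process $(X',P',2\Lambda)$, and remove $X'$ from $Y$.
\end{enumerate}
We start with $X=V$, a one-vertex path, and $\Lambda$ so small that no vertex is eligible. Below, $h'$ and $t'$ are the functions of the instance on $X'$.

\begin{claim}\label{cl:geo}
The procedure is well defined and outputs a spanning tree. In each step, every $v\in X'$ satisfies:
\begin{enumerate}
\item[(a)] $t(p)\le5t(v)$ and $d_X(p,v)\le4t(v)$;
\item[(b)] $w(ab)+2h'(v)\le2(h(v)-h(b))$ and $d_X(b,v)\le\frac53(h(v)-h(b))$;
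\item[(c)] $h'(v)\le\min\{h(v),4t(v)\}$;
\item[(d)] if $v$ is eligible, then $t'(v)\le t(v)/4$ and $t(v)\le2t(p)$.
\end{enumerate}
\end{claim}

\begin{proof}
Assume inductively that $Y$ contains $P$ and is closed under taking ancestors. Let $z$ attain $g(v)$, and put $f=h(p)-h(z)$ and $\lambda=d_Y(z,v)$. As $\lambda+h(z)-h(v)\ge0$, we have $f\le2r<t(p)$. So the path of ancestors from $p$ to $z$ avoids $P$ and has length $f$. By \eqref{eq:basic}, $r\ge(f+\lambda)/2-\frac32t(v)$, whence
\[
d_X(p,v)\le f+\lambda\le2r+3t(v).
\]
Thus $t(p)\le4t(v)+t(p)/20$. This gives $t(p)\le5t(v)$ and $2r\le t(v)/4$, and (a) follows. In particular $X'$ avoids $P$.

The function $g$ does not increase from a vertex outside $P$ to its children, so $Y\setminus X'$ is again closed under ancestors. Since $h$ is $1$-Lipschitz, $g(y)=\frac12(h(p)-h(y))$ for every ancestor $y$ of $p$, and $g\le g(v)$ along a shortest path of $Y$ from $z$ to $v$. Hence $X'$ contains that path and $P'$, and $z\in P'$. So $X'$ is connected. The path $P'$ is shortest because its length is $h(p)-h(a)$. Each petal is smaller than $X$ and is attached by one edge to what remains of $Y$, so the output is a spanning tree.

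Let $s=h(z)-h(b)$, the length of the path of ancestors from $b$ to $z$. Then $w(ab)+2h'(v)\le s+2\lambda$. The inequality $g(v)<g(b)$ reads $h(v)-h(b)>s/2+\lambda$, which gives the first part of (b) and also $h'(v)\le h(v)$. Moreover $h(v)-h(b)\ge s-\lambda$. Averaging these two lower bounds with weights $\frac45$ and $\frac15$ gives $h(v)-h(b)\ge\frac35(s+\lambda)\ge\frac35d_X(b,v)$. Next, $h'(v)\le r+\lambda\le3r+3t(v)\le4t(v)$, which completes (c).

If $v$ is eligible then $h(v)\le h(p)$, so $g(v)\le r$ gives $\lambda\le r+f/2\le2r$. Therefore $t'(v)\le\lambda\le t(v)/4$ and $t(v)\le t(p)+4r\le2t(p)$.
\end{proof}

\begin{claim}\label{cl:dist}
In every instance, $d_T(u,v)\le72t(u)+37d_X(u,v)$ for all $u,v\in X$.
\end{claim}

\begin{proof}
We first show $d_T(x,v)\le2h(v)$, by induction on $|X|$. From $v$ pass to the vertex $b$ of its petal, and repeat until reaching some $y\in P$. Summing (b) along this sequence, and using the induction hypothesis in each petal, gives
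\[
d_T(y,v)\le2(h(v)-h(y)),\qquad d_X(y,v)\le\tfrac53(h(v)-h(y)).
\]
As $d_T(x,y)=2h(y)$, the first inequality completes the induction. The second, together with \eqref{eq:basic}, gives $h(v)-h(y)\le9t(v)$. So $d_T(v,P)\le18t(v)$. Since $P\subseteq T$ is a shortest path of $X$, we obtain $d_T(u,v)\le36(t(u)+t(v))+d_X(u,v)$. Finally, $t(v)\le t(u)+d_X(u,v)$.
\end{proof}

\paragraph{The charge of a vertex.}
A step \emph{captures} $u$ if $u\in X'$. Number the captures of $u$ by $l=1,2,\dots$, and let $t_l,\Lambda_l,\kappa_l$ be the values of $t(u),\Lambda,\kappa(u)$ used in these steps. Put $\Phi_l=\Lambda_lt_l$. By the construction, (c) and $t\le h$,
\begin{equation}\label{eq:mono}
\Lambda_{l+1}\ge2\Lambda_l,\qquad t_{l'}\le4t_l\quad\text{for }l'>l .
\end{equation}
Let $\eta=e^{-192}$. A step with $u\in Y\setminus P$ is \emph{safe} for $u$ if $\Lambda t(u)\le32$ and $\kappa(u)\le\eta$. Let $\Psi(u)$ be the sum of $\Phi_l$ over the captures of $u$ that are not safe for it.

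\begin{claim}\label{cl:pair}
For all $u\ne v$ we have $\E\,d_T(u,v)=O(1+\E\Psi(u))\,d_G(u,v)$.
\end{claim}

\begin{proof}
Fix a shortest $u$--$v$ path $\gamma$ in $G$, of length $d$. A step is \emph{active} if $\gamma\subseteq Y$ and $t(u)>1000d$. It \emph{cuts} $\gamma$ if $X'$ meets $\gamma$ without containing it. Claim~\ref{cl:dist}, applied to the last instance containing $\gamma$, gives
\begin{equation}\label{eq:cutsum}
d_T(u,v)\le O(d)+72\sum_{\text{active steps}}t(u)\,\mathbf 1[\text{the step cuts }\gamma].
\end{equation}
Note that $g(p)=0$ and that $g$ is $2$-Lipschitz for $d_Y$. In particular $I(p)\subseteq X'$.

An active step that is safe for $u$ cannot cut $\gamma$. Indeed, if $X'$ meets $\gamma$, then $t(p)\le6t(u)$ by (a). As $p$ is eligible, $\kappa(p)<192$, that is, $\mu(I(p))>\eta\mu(X)$. Also $\mu(I(u))\ge(1-\eta)\mu(X)$, so the two balls intersect, and $d_Y(p,u)\le(t(p)+t(u))/1000$. Consequently $t(u)\le2t(p)$, and all of $\gamma$ is within $d_Y$-distance $t(p)/200$ of $p$. Hence $\gamma\subseteq X'$.

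For any other active step, condition on everything before the choice of $r$, and let $\theta=e^{-\Lambda t(p)}$. The density of $r$ at a point $y$ of its range equals $80\Lambda(\Pr[r\ge y]+\theta/(1-\theta))$. Eligibility gives $\theta/(1-\theta)\le\mu(I(p))/\mu(X)$. A cut requires $\min_\gamma g\le r<\min_\gamma g+2d$, so it has probability at most
\[
160\Lambda d\,\Big(\Pr[X'\text{ meets }\gamma]+\frac{\mu(I(p))}{\mu(X)}\Big).
\]
Within one instance, at most one active step meets $\gamma$, and the sets $I(p)$ are disjoint. Moreover $\Lambda$ and $\kappa(u)$ never decrease there. So if an instance has an unsafe active step, its capture of $u$ is unsafe too, with a threshold at least as large. The sum in \eqref{eq:cutsum} therefore has expectation at most $320d\,\E\Psi(u)$.
\end{proof}

\begin{claim}\label{cl:ent}
Let $L(u)=\ln(\mu(V)/\mu(u))$ and $\Ent=\sum_u\mu(u)L(u)$. In every execution, $\sum_u\mu(u)\Psi(u)=O(\Ent)$.
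\end{claim}

\begin{proof}
Fix $u$. Call a capture a \emph{seed} if $\Phi_l\le2(1+\kappa_l)$, and \emph{paid} if $\Phi_l\le32\kappa_l/\eta$. If the threshold was doubled in the instance of capture $l$ before that capture, then $u$ was not eligible at $\Lambda_l/2$, so $l$ is a seed. This covers $l=1$. At a non-seed, therefore, $\Lambda_l=2\Lambda_{l-1}$, and by definition $u$ is eligible. So a non-seed has $\Phi_l\le8\Phi_{l-1}$ by \eqref{eq:mono}, and has $\Phi_l\le\Phi_{l-1}/2$ by (d) if $l-1$ is also a non-seed.

Consider a seed $k$ and the run of non-seeds following it. Their values $\Phi_l$ are at most $8\Phi_k$ each, and at most $17\Phi_k$ in total. If $\kappa_k>1$, then $k$ is paid. Otherwise all these values are at most $32$, and every unsafe capture among them is paid. Thus
\begin{equation}\label{eq:paid}
\Psi(u)\le17\sum_{l\text{ paid}}\Phi_l .
\end{equation}

At capture $l$, in the instance on $X_l$, let $I_l=I(u)$, and let $O_l$ be the ball of radius $44t_l$ around $u$ in $d_{X_l}$. Write $\kappa_l=\sigma_l+\beta_l$, where
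\[
\sigma_l=\ln\frac{\mu(X_l)}{\mu(O_l)}\ge0,\qquad\beta_l=\ln\frac{\mu(O_l)}{\mu(I_l)}\ge0 .
\]
Call $l$ \emph{local} if $\Phi_l\le64\beta_l/\eta$. Group the local captures by $\lfloor\log t_l\rfloor$. By \eqref{eq:mono}, the sum of $\Phi_l$ over a group is at most four times its last term. Let $l<l'$ be the last members of two groups whose indices are congruent modulo $17$. By \eqref{eq:mono} we must have $t_{l'}<2^{-16}t_l$, so $O_{l'}\subseteq I_l$. Hence in each residue class the $\beta_l$ of the last members telescope to at most $L(u)$, and
\begin{equation}\label{eq:local}
\sum_{l\text{ local}}\Phi_l=O(L(u)).
\end{equation}

Call a capture \emph{far} if $t(u)>2t(p)$, and \emph{near} otherwise. At a far capture $u$ is not eligible, by (d). Thus $\Phi_l<1+\kappa_l$, while $1+\kappa(p)\le\Lambda_lt(p)<\Phi_l/2$. Since $I(p)\subseteq O_l$ by (a), we get
\[
1<\Phi_l/2<\kappa_l-\kappa(p)\le\beta_l .
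\]
So far captures are local, and by \eqref{eq:local} there are $O(L(u))$ of them.

A paid capture that is not local is therefore near, and it satisfies $\Phi_l\le64\sigma_l/\eta$. By \eqref{eq:paid} and \eqref{eq:local}, it remains to bound $\sum_u\mu(u)\sum_{l\text{ near}}\sigma_l$. Consider one petal $X'$, and let $N>0$ and $F$ be the measures of the vertices for which its capture is near and far, respectively. By (a), two near vertices $u,v$ satisfy $d_X(u,v)\le4t(u)+8t(p)\le44t(u)$. This petal therefore contributes at most
\[
N\ln\frac{\mu(X)}N=N\ln\frac{\mu(X)}{\mu(X')}+N\ln\Big(1+\frac FN\Big)\le\mu(X')\ln\frac{\mu(X)}{\mu(X')}+F .
\]
Sum over all petals. The first terms telescope, vertex by vertex, to at most $\Ent$. The second terms add up to $O(\Ent)$, by the bound on the number of far captures.
\end{proof}

We can now choose $\mu$. Let $\nu_j=\sum_{i>j}D(v_jv_i)d_G(v_j,v_i)$. We may scale $D\neq0$ so that $\sum_j\nu_j=1$, and then $\cost_G(D)=\sum_j\nu_j\log(j+1)\ge1$. Set $\mu(v_j)=\nu_j+j^{-2}$. Claims~\ref{cl:pair} and~\ref{cl:ent} give $\E\,T(D)=O(1+\Ent)$. Since $\sum_j1/(2j^2)\le1$, Gibbs' inequality gives $\Ent\le\sum_j\mu(v_j)\ln(2j^2)=O(\cost_G(D))$. This proves Lemma~\ref{lem:petal}.\qed

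\section{Lower Bounds on the Trade-offs}\label{sec:lower}

The first example shows that the $\Omega(1/\sqrt\epsilon)$ obstruction of the cycle \cite{ABN} and the $\Omega(1/\rho)$ obstruction of \cite{BFN} multiply. Thus Theorem~\ref{thm:tree} is tight.

\begin{lemma}\label{lem:ring}
For every $n\ge2$ and $\rho\in[1/n,1]$ there is a graph on $n$ vertices with the following properties.
\begin{enumerate}
\item[(i)] A fixed set of more than half of the pairs has distortion $\Omega(1/\rho)$ in every spanner of lightness $1+\rho$.
\item[(ii)] In every spanning tree of lightness $1+\rho$, and for every $0<\epsilon\le1/2$, more than $\epsilon\binom n2$ pairs have distortion $\Omega(\min\{n,1/(\rho\sqrt\epsilon)\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
As distortion is always at least $1$, we may assume $n\ge10^5$. Let $L=\lceil10^{-5}/\rho\rceil$ and $k=\lfloor n/(10L)\rfloor\ge5000$, so that $kL=\Theta(n)$. Take a cycle of $kL$ unit edges, divided by terminals $z_1,\dots,z_k$ into segments of $L$ edges. If $L\ge2$, join consecutive terminals by a chord of weight $2$. Distribute the remaining vertices evenly among the terminals as leaves, attached by edges of weight $1/n$. The \emph{bag} of a terminal consists of it and its leaves, and has at least $0.9n/k$ vertices.

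Here $W\le kL$, and a spanner with $a$ chords weighs at least $W+a$. If $L\ge2$ then $\rho L\le1/100$. So a spanner of lightness $1+\rho$ has at most $k/100$ chords, and traversing $s$ segments in it costs at least $(s-k/100)L$.

Vertices whose terminals are at least $k/20$ segments apart in both directions are at distance at most $2k$ in $G$, and at least $kL/25$ in the spanner. There are at least $\frac12\cdot0.89k^2(0.9n/k)^2>\frac12\binom n2$ such pairs. This proves (i), and also (ii) for $\epsilon>1/25$.

In a tree, some segment has neither its chord nor all of its unit edges. Say it lies between $z_k$ and $z_1$. For $\epsilon\le1/25$ let $s=\lceil k\sqrt\epsilon\rceil\le k/4$. Take one vertex from the first $s$ bags and one from the last $s$ bags. Their distance is at most $4s$ in $G$ and at least $kL/3$ in the tree. There are at least $(0.9ns/k)^2>\epsilon\binom n2$ such pairs, and their distortion is at least $kL/(12s)\ge\frac1{24}\min\{kL,L/\sqrt\epsilon\}$.
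\end{proof}

The second example applies to random spanners, so it covers Theorems~\ref{thm:spanner} and~\ref{thm:random} together.

\begin{lemma}\label{lem:girth}
For every integer $21\le k\le\rho n/40$ there are a graph on $n$ vertices and a set $K$ of at most $20k$ vertices such that the following holds. In every distribution over spanners of lightness $1+\rho$, more than $\binom n2/(400k)$ pairs, including a pair within $K$, have distortion $\Omega(\log k/\rho)$.
\end{lemma}

\begin{proof}
Take a connected graph with $k$ vertices, $10k$ edges and girth $g=\Omega(\log k)$; the existence of such graphs is standard. Replace each edge by a path of $L=\lceil1/(10\rho)\rceil$ edges, one of which is \emph{heavy}, of weight $2$, while the others have weight $1$. This uses at most $10kL\le n/2$ vertices. Let $K$ be the set of endpoints of heavy edges. Distribute the remaining vertices evenly among $K$ as leaves, attached by edges of weight $1/n$. Each bag then has at least $n/(40k)$ vertices.

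The MST has $k-1$ heavy edges, and $W\le10k(L-1)+2k$, so $\rho W\le3k$. A spanner with $a$ heavy edges weighs at least $W+a-(k-1)$. Hence lightness $1+\rho$ forces the omission of at least $6k$ heavy edges. It follows that at least $2k$ heavy edges are each omitted with probability at least $1/2$.

Two vertices in the bags at the ends of such an edge are at distance at most $3$ in $G$, and at expected distance at least $(g-1)L/2$ in the spanner. There are at least $2k(n/(40k))^2>\binom n2/(400k)$ such pairs.
\end{proof}

Take $k=\lfloor\min\{j,\rho n\}/400\rfloor$ for prioritized distortion, and $k=\lfloor\min\{1/\epsilon,\rho n\}/400\rfloor$ for scaling distortion. If $k\ge21$ apply Lemma~\ref{lem:girth}, and otherwise apply Lemma~\ref{lem:ring}(i). The distortion bounds of Theorems~\ref{thm:spanner} and~\ref{thm:random} are thus tight for all $n$, all $\rho\in[1/n,1]$, all $j<n$ and all $\epsilon\le1/2$.

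\end{document}
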